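# A Sharp Causal Bound on Light-Cone Fluctuations in Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recoiling defects in space-time foam have been argued to delay a photon of energy $E$ by $LE/M$ over a distance $L$, and to spread the arrival times of photons of equal energy. We show that causality ties the second effect to the first. In any causal, transparent medium that preserves the photon frequency, such a delay requires a low-energy spread with $\sigma^2\geq CL/M$, where $C\simeq2.007$. The constant is optimal, and we give a defect model in closed form that attains it. A superluminal linear refractive index is impossible unless $\sigma^2$ diverges at least logarithmically. For a gas of independent defects we also prove a bound with explicit constants that holds over a finite range of energies and allows for absorption.

PACS No: 04.60.-m, 04.62.+v, 11.55.Fv

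It is not known whether the ground state of quantum gravity transmits light exactly as flat space-time does. If it contains microscopic defects, it may act as an optical medium. The effects would be minute, but they would accumulate over astrophysical distances [1].

Two such effects have received particular attention: a refractive index that grows linearly with the photon energy, and a random spread in the arrival times of photons of the same energy. Ellis, Mavromatos and Nanopoulos estimated both from the recoil of $D$ particles [2,3], using in [2] Ford's treatment of light-cone fluctuations [4]. In this letter we derive an exact relation between the two effects. It yields the best possible lower bound on the spread, together with a condition on the sign of the refractive index, without a model of the defects or an expansion in a coupling. We set $\hbar=c=1$.

We begin with the existing estimates. In [2], a $D$ particle of mass $M_D=1/(g_s\ell_s)$ recoils with velocity $U\sim E/M_D$ and induces a metric perturbation $h_{0x}\sim U$. The resulting mean delay and spread are
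$$
\Delta t\sim \frac{LE}{M_D},\qquad \sigma\sim g_s\frac{LE}{M_D}, \tag{1}
$$
once an energy-independent part of the uncertainty in $U$ has been absorbed into the background. A later version [5] assigns a delay $\sim\ell_s^2E$ to each capture and re-emission of the photon, following the behaviour of string amplitudes at high energy [6]. Subsequent developments are reviewed in [7], and a spread proportional to $LE$ has been sought in gamma-ray data [8]. A spread proportional to $\sqrt L$ was recently found in a particular noncommutative space-time [9], but it is strongly suppressed for ultrarelativistic particles.

The closest earlier use of causality known to us is by Martínez, Montemayor and Urrutia [10]. They applied the Kramers–Kronig relations to effective Maxwell equations, and concluded that a linear correction without birefringence is predominantly absorptive. That argument concerns the coherent wave. A photon re-emitted forwards may leave the coherent wave and still reach the telescope, and it is this possibility that we include.

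As in [2], we consider propagation along one line. By energy-momentum conservation, a defect of unchanged mass that re-emits the photon forwards does not change the photon's energy. The defect may, however, be displaced or left in another state of the same mass. We record these outcomes, together with any classical randomness, in a Hilbert space $\mathcal H$, whose inner product is antilinear in its first argument. A packet with spectrum $\varphi(E)$ then emerges as
$$
\Psi(t)=\int\frac{dE}{\sqrt{2\pi}}\,\varphi(E)F(E)e^{-iEt},\qquad F(E)\in\mathcal H. \tag{2}
$$
Here $t$ is the retarded time, and $\|\Psi(t)\|^2$ is the distribution of arrival times. We make three assumptions.

(a) *The medium is causal and passive.* By the standard theorem on causal time-invariant maps [11], this means that $F(z)$ is analytic for ${\rm Im}\,z>0$, with $\|F\|\le1$.

(b) *The response is real:* $F(-z^*)=JF(z)$ for an antiunitary involution $J$. For a random filter acting on a real field, $J$ is complex conjugation.

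(c) *The response is regular below some energy $\Lambda$.* That is, $F$ is continuous on the closed upper half-disc $|z|\le\Lambda$, and so is $F'$ except possibly at $z=0$.

The optical depth, mean delay and spread are defined by
$$
\mu=-\ln\|F\|^2,\qquad T=\frac{{\rm Im}\langle F,F'\rangle}{\|F\|^2},\qquad
\sigma^2=\frac{\|F'\|^2}{\|F\|^2}-\frac{|\langle F,F'\rangle|^2}{\|F\|^4}. \tag{3}
$$
All three are even in $E$, by (b). We call the medium transparent if $\mu=0$ for $|E|\le\Lambda$.

To interpret (3), write $F'=(iT-\mu'/2)F+F'_\perp$, where $F'_\perp$ is orthogonal to $F$ and $\|F'_\perp\|=\sigma\|F\|$. Multiplication by $t$ in (2) acts as $-i\partial_E$ on $\varphi F$. The mean arrival time is therefore that of a deterministic filter with attenuation $\mu$ and Wigner–Smith delay $T$ [12]. The variance exceeds that of the same filter by exactly the average of $\sigma^2$ over the detected spectrum. Thus $\sigma$ is the stochastic spread that (1) estimates. The same decomposition is familiar from the theory of Wannier functions [13].

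Our main result is the following. *Let a transparent medium satisfy* (a)–(c), *and suppose that $T(E)=T_0+bE+o(E)$ as $E\to0^+$. If $b>0$, then*
$$
\limsup_{E\to0}\,\sigma^2(E)\ \ge\ Cb,\qquad C=\min_{\kappa>0}\Big(\kappa+\frac1\kappa\Big)\coth\pi\kappa\simeq2.007, \tag{4}
$$
*and equality can occur. If $b<0$, then*
$$
\limsup_{E\to0}\frac{\sigma^2(E)}{\ln(\Lambda/E)}\ \ge\ \frac2\pi|b|. \tag{5}
$$
For a linear refractive index, $b=\pm L/M$. Nothing is assumed about correlations along the line of sight.

Both inequalities follow from a sum rule. Put
$$
X(z)=e^{-iT_0z}F(z)-F(0),\qquad h(z)=-i\langle F(0),X(z)\rangle .
$$
Since $\|F\|=1$ on the real axis for $|E|\le\Lambda$, we have there
$$
\|X'\|^2=\sigma^2+(T-T_0)^2,\qquad {\rm Im}\,h=\tfrac12\|X\|^2,\qquad T-T_0={\rm Im}\langle X,X'\rangle+{\rm Re}\,h' . \tag{6}
$$
Suppose that $T-T_0=O(E^\nu)$ and $\sigma^2=O(E^{\nu-1})$ for some $0<\nu<2$. Then (6) gives
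$$
X=O(|z|^{(\nu+1)/2}),\qquad h=O(|z|^{\nu+1})
$$
on the real axis. Both functions are bounded in the half-disc, so the Phragmén–Lindelöf principle extends these estimates to its interior.

Take $1<m<\nu+1$, and integrate $h(z)(-iz)^{-m-1}$ around the quarter-disc in the first quadrant. By (b), $h$ is imaginary on the imaginary axis, so that side contributes a real number. The imaginary part of Cauchy's theorem therefore reads
$$
\int_0^\Lambda\Big[\cos\frac{\pi m}2\,{\rm Re}\,h-\sin\frac{\pi m}2\,{\rm Im}\,h\Big]\frac{dE}{E^{m+1}}=O(1),
$$
where the right-hand side comes from the arc $|z|=\Lambda$. Integrating ${\rm Re}\,h'$ by parts and using (6), we obtain
$$
\int_0^\Lambda\frac{T-T_0}{E^m}\,dE=\int_0^\Lambda\frac{{\rm Im}\langle X,X'\rangle}{E^m}\,dE+t_m\int_0^\Lambda\frac{\|X\|^2}{E^{m+1}}\,dE+O(1),\qquad t_m\equiv\frac m2\tan\frac{\pi m}2 . \tag{7}
$$
The remainder involves only values on the arc. It is uniformly bounded for $m$ in any compact subset of $(1,3)$.

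We consider first the sign of the refractive index. Apply Green's theorem to $W=z^{-m/2}X$ on the half-annulus $r<|z|<\Lambda$:
$$
0\le2\int\|W'\|^2\,d^2z=\oint{\rm Im}\langle W,dW\rangle .
$$
Each real segment contributes $\int_r^\Lambda{\rm Im}\langle X,X'\rangle E^{-m}dE$, and the outer arc contributes $O(1)$. By the Cauchy–Riemann equations, the inner arc contributes $-\frac12r\,dI/dr$, where $I(r)=\int_0^\pi\|W(re^{i\theta})\|^2d\theta$. Since $I(r)\to0$, this term tends to zero along some sequence of radii. Hence the first integral on the right of (7) is bounded below, uniformly in $m$.

Let $v$ be the left-hand side of (5), which we may assume finite. Then (7) holds for $m=2-\delta$ with any small $\delta>0$, and (6) gives $\|X\|^2\le(v+o(1))E^2\ln(\Lambda/E)$. As $\delta\to0$, the left-hand side of (7) is $(b+o(1))/\delta$. The last integral is at most $(v+o(1))/\delta^2$, and $t_m\sim-\pi\delta/2$. Therefore $b\ge-\pi v/2$, which proves (5). In particular, a linear refractive index must be *subluminal* whenever the spread stays bounded at low energy.

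We turn now to the spread in the subluminal case. At no extra cost we can treat any power law $T=T_0+bE^n+o(E^n)$ with $b>0$ and $0<n<2$. Let $S=\limsup\sigma^2/E^{n-1}$, which we may again assume finite, and put $m=n+1-\delta$.

Introduce $s=\ln E$ and $Z(s)=e^{-ms/2}X(e^s)$. Choose a smooth real cut-off $\chi(s)$ that equals one for $E<\Lambda/2$ and vanishes for $E>\Lambda$, and let
$$
\xi(\kappa)=\int\frac{ds}{\sqrt{2\pi}}\,\chi(s)Z(s)e^{-i\kappa s}.
$$
The region where $\chi$ varies contributes only $O(1)$ to each of the integrals below. Plancherel's theorem turns (7) into
$$
\frac{b+o(1)}{\delta}=\int(\kappa+t_m)\|\xi\|^2d\kappa . \tag{8}
$$
Since $dZ/ds+mZ/2=E^{1-m/2}X'$, it also gives
$$
\int\Big(\kappa^2+\frac{m^2}4\Big)\|\xi\|^2d\kappa=\int_0^\Lambda\|X'\|^2E^{1-m}dE+O(1)\le\frac{S+o(1)}\delta . \tag{9}
$$

Analyticity relates positive and negative $\kappa$. Define $\hat Z(s)=e^{-ms/2}\hat X(e^s)$, where $\hat X=e^{i|T_0|z}X$ is bounded in the whole upper half-plane, and let $\hat\xi$ be its Fourier transform. The function $\hat Z$ is analytic in the strip $0<{\rm Im}\,s<\pi$, and decays exponentially at both ends. Shifting the contour shows that $\hat Z(s+i\pi)$ has the transform $e^{-\pi\kappa}\hat\xi(\kappa)$. On the other hand, (b) gives $\hat Z(s+i\pi)=e^{-i\pi m/2}J\hat Z(s)$. Hence
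$$
\|\hat\xi(-\kappa)\|=e^{-\pi\kappa}\|\hat\xi(\kappa)\| , \tag{10}
$$
by the same mechanism that produces the thermal factor in the Unruh effect [14]. Pairing $\kappa$ with $-\kappa$, we find that for every $K$
$$
\int_{-K}^K\kappa\,\|\hat\xi\|^2d\kappa=\int_{-K}^K\kappa\tanh(\pi\kappa)\,\|\hat\xi\|^2d\kappa . \tag{11}
$$
We have $\hat Z-\chi Z=O(E)\,Z$ at small $E$, and $\hat Z-\chi Z=O(E^{-m/2})$ at large $E$. Thus $\hat\xi-\xi$ is bounded in $L^2$ as $\delta\to0$, while the norm of $\xi$ is $O(\delta^{-1/2})$ by (9). For fixed $K$, (11) therefore holds for $\xi$ with an error $O(\delta^{-1/2})$.

Now set
$$
R_m=\max_\kappa\frac{\kappa\tanh\pi\kappa+t_m}{\kappa^2+m^2/4}>0 .
$$
Fix $K$ so large that $\kappa+t_m\le R_m(\kappa^2+m^2/4)$ for $|\kappa|>K$ and all small $\delta$. Using (11) in the range $|\kappa|\le K$, we see that the right-hand side of (8) is at most $R_m$ times the left-hand side of (9), up to $O(\delta^{-1/2})$. Multiplying by $\delta$ and letting $\delta\to0$ gives
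$$
\limsup_{E\to0}\frac{\sigma^2(E)}{E^{n-1}}\ \ge\ \frac b{R_{n+1}},\qquad 0<n<2 . \tag{12}
$$
Since $t_2=0$, we have $1/R_2=C$, and (4) follows. The minimum in (4) lies at $\kappa_*\simeq1.02$.

We next construct a defect that saturates (4). Let $u=-iz/\Lambda$, and take
$$
f(z)=\frac{\big(1+\beta u,\ \gamma u^{1+i\kappa},\ \gamma u^{1-i\kappa}\big)}{1+u},\qquad A\equiv2\gamma^2\cosh\pi\kappa\in(0,1],\qquad \beta=\sqrt{1-A}, \tag{13}
$$
with $\gamma$ real. This function is analytic and bounded in the upper half-plane. It satisfies (b), with $J$ acting as complex conjugation followed by exchange of the last two components, and it satisfies (c). For $x=E/\Lambda>0$, the numerator $G$ obeys
$$
\|G\|^2=1+x^2,\qquad \langle G,\partial_xG\rangle=x+i\big(Ax\,\kappa\tanh\pi\kappa-\beta\big),\qquad\|\partial_xG\|^2=1+A\kappa^2 .
$$
The defect is thus transparent at every energy, which also gives $\|f\|\le1$ in the half-plane, and
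$$
{\rm Im}\langle f,f'\rangle=\frac{1-\beta+Ax\,\kappa\tanh\pi\kappa}{\Lambda(1+x^2)},\qquad
\|f'\|^2=\frac1{\Lambda^2}\Big[\frac{A\kappa^2}{1+x^2}+\frac{2(1-\beta+Ax\,\kappa\tanh\pi\kappa)}{(1+x^2)^2}\Big]. \tag{14}
$$
For $N$ such defects in succession, $F=f^{\otimes N}$, and (3) gives
$$
b=\frac{NA}{\Lambda^2}\,\kappa\tanh\pi\kappa,\qquad \sigma^2(0^+)=\frac{NA}{\Lambda^2}(1+\kappa^2).
$$
At $\kappa=\kappa_*$ this is equality in (4). It also shows that a linear refractive index is compatible with causality and perfect transparency. The coherent wave is attenuated, but every photon is re-emitted forwards.

In a foam the number of encounters is itself random. For independent defects with an amplitude $f$ satisfying (a)–(c), it is Poisson distributed with a mean $\bar N\propto L$. Summing over it gives
$$
\langle F(E'),F(E)\rangle=\exp\big\{\bar N\,[\langle f(E'),f(E)\rangle-1]\big\},
$$
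which determines the whole distribution of arrival times. In particular,
$$
\mu=\bar N(1-\|f\|^2),\qquad T=\bar N\,{\rm Im}\langle f,f'\rangle,\qquad\sigma^2=\bar N\|f'\|^2 . \tag{15}
$$
For the defects (13), equations (14) and (15) give the delay and the spread exactly at all energies. At $\kappa=\kappa_*$ they give $\sigma^2(0^+)/b=C+O(A)$, so $C$ is the best constant for Poisson foams as well.

Two simpler examples delimit our other statements. A Poisson gas of resonances $(y-u)/(y+u)$, with widths distributed as $2y\,dy$ on $(0,1)$, has
$$
T=\frac{4\bar N}\Lambda\Big(1-x\arctan\frac1x\Big),\qquad\sigma^2\sim\frac{8\bar N}{\Lambda^2}\ln\frac1x .
$$
The logarithm in (5) is thus the true rate of growth, and its coefficient is within a factor of two of the best possible. The scalar amplitude $(1-\eta u+u^2)/(1+\eta u+u^2)$, with $\eta>0$, has $\sigma=0$ and $T=(2\eta/\Lambda)[1+(3-\eta^2)x^2+\dots]$. A *quadratic* refractive index of either sign therefore needs no fluctuations, and (12) has no counterpart at $n=2$.

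The bound (4) is asymptotic, whereas observations cover a finite range $E_1<E<\Lambda$. For Poisson foams we can remove both the limit and the assumption of transparency. Write $\mathcal L=\ln(\Lambda/E_1)$, and define an effective slope of the delay by
$$
b_{\rm eff}=\frac1{\mathcal L}\int_0^\Lambda w(E)T(E)\,dE,\qquad w(E)=\frac{\omega(E/\Lambda)-\omega(E/E_1)}{E^2},
$$
where $\omega(x)=\sqrt{1-x^2}\,(1+8x^2-24x^4)$ for $x<1$ and $\omega(x)=0$ for $x>1$. We shall see that $b_{\rm eff}=b$ whenever $T=T_0+bE+b_2E^2$. Let $\bar\sigma$ and $\bar\mu$ be the suprema of $\sigma$ and $\mu$ over $0<E\le\Lambda$. *Then every Poisson gas of defects satisfying* (a)–(c) *obeys*
$$
2\mathcal L\,b_{\rm eff}\ \le\ \int_{E_1}^\Lambda\sigma^2\,\frac{dE}E+23\Big(\bar\sigma^2+\frac{\bar\mu}{E_1^2}\Big), \tag{16}
$$
*however strongly the foam scatters or absorbs above $\Lambda$.* The coefficient 2 is within $0.4\%$ of the optimal value $C$.

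To derive (16), we redefine
$$
X=\sqrt{\bar N}\,[f-f(0)],\qquad h=i\bar N\Big[\tfrac12\big(1+\|f(0)\|^2\big)-\langle f(0),f\rangle\Big].
$$
Both are bounded and analytic in the upper half-plane. By (15), ${\rm Im}\,h=\frac12(\|X\|^2+\mu)\ge0$ on the whole real axis. For $|E|\le\Lambda$ we also have
$$
T={\rm Im}\langle X,X'\rangle+{\rm Re}\,h',\qquad\|X'\|=\sigma,\qquad\|X\|\le\bar\sigma|E| .
$$

Consider the functions
$$
\Phi_0(z)=\frac{5\zeta^3-3\zeta^5}{2z^2},\qquad\zeta=\sqrt{1-z^2}+iz,\qquad\Phi(z)=\frac{\Phi_0(z/\Lambda)}{\Lambda^2}-\frac{\Phi_0(z/E_1)}{E_1^2},
$$
with the branch for which $\zeta(0)=1$. On the positive real axis,
$$
\Phi_0=\frac{\omega(x)}{x^2}+i(20x-24x^3)\quad(x<1),\qquad\Phi_0=-i\,\frac{5q^3+3q^5}{2x^2}\quad(x>1),
$$
where $q=x-\sqrt{x^2-1}$. The double poles at the origin cancel in $\Phi$, which is analytic in the upper half-plane and falls off as $z^{-5}$. On the real axis $\Phi=w+i\tilde w$, with $w$ even and $\tilde w$ odd. Cauchy's theorem gives $\int_0^\Lambda w\,dE=\int_0^\Lambda wE^2dE=0$, and Frullani's integral gives $\int_0^\Lambda wE\,dE=\mathcal L$. This justifies the definition of $b_{\rm eff}$.

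The singularities of $\Phi'$ are integrable, so $\int h\Phi'dE=0$ along the real axis. Taking the real part and integrating by parts yields the exact relation
$$
\mathcal L\,b_{\rm eff}=\int_0^\Lambda w\,{\rm Im}\langle X,X'\rangle\,dE-\frac12\int_0^\infty\tilde w'\,\big(\|X\|^2+\mu\big)\,dE . \tag{17}
$$

We bound the second term first. With $p=d\,{\rm Im}\,\Phi_0/dx$, we have $\tilde w'=\Lambda^{-3}p(E/\Lambda)-E_1^{-3}p(E/E_1)$. For $x>1$,
$$
x^3p(x)=5q^3+3q^5+\frac{15}2(q^3+q^5)\frac x{\sqrt{x^2-1}}
$$
is positive and decreasing. Hence $\tilde w'>0$ for $E>\Lambda$, and the unknown high-energy contribution can be dropped.

For $x<1$ we have $p=20-72x^2$, which changes sign at $x_1=\sqrt{5/18}$. The positive and negative parts $p_\pm$ satisfy
$$
\int_0^\infty p_\pm\,dx=4+\frac{40}3x_1<11.03,\qquad\int_0^\infty x^2p_-\,dx=\frac{116}{15}+\frac83x_1^3=\pi+\int_0^\infty x^2p_+\,dx .
$$
The last equality follows on using $q$ as the integration variable for $x>1$. The two second moments sum to less than $13.11$. The second term in (17) is therefore at most $6.56\,\bar\sigma^2+11.03\,\bar\mu/E_1^2$.

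In the first term of (17), replace $w$ by $E^{-2}$ on $(E_1,\Lambda)$ and by zero elsewhere. Since $|\langle X,X'\rangle|\le\bar\sigma^2E$, the error is at most $2\bar\sigma^2\int_0^1|\omega-1|\,dx/x$. The integral without the modulus equals $\ln2-23/15$. Its positive part is at most $\int_0^1(8x-24x^3)_+dx=2/3$. Thus the error is below $4.35\,\bar\sigma^2$.

What remains is controlled by the identity
$$
\frac{\|X'\|^2}E-\frac{2\,{\rm Im}\langle X,X'\rangle}{E^2}=\frac1E\Big\|X'-(1+i)\frac XE\Big\|^2+\frac d{dE}\frac{\|X\|^2}{E^2},
$$
which gives
$$
2\int_{E_1}^\Lambda\frac{{\rm Im}\langle X,X'\rangle}{E^2}\,dE\le\int_{E_1}^\Lambda\sigma^2\,\frac{dE}E+\bar\sigma^2 .
$$
As $1+2(4.35+6.56)<23$ and $2\times11.03<23$, this proves (16). For $\sigma=0$ it reduces to a Kramers–Kronig bound on dispersion by absorption, in the spirit of [10].

We can now compare with the $D$-particle estimates. The spread in (1) vanishes as $E\to0$, so by (4) it cannot be the complete answer in a transparent causal medium, for any value of $g_s$. A component of at least $(CL/M_D)^{1/2}$ must survive at low energy. It carries no further factor of $g_s$, and it exceeds the estimate (1) for $E\lesssim g_s^{-1}(M_D/L)^{1/2}$. Moreover, (15) shows that independent defects always give $\sigma\propto\sqrt L$. Growth proportional to $L$ requires correlations along the line of sight.

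The capture model of [5] is constrained in the same way. Suppose that the mean and root-mean-square delays per encounter are both of order $\ell_s^2E$. Then $b\sim\bar N\ell_s^2$ and $\sigma^2\sim\bar N\ell_s^4E^2$. In a transparent foam these are compatible with (16) only if $\ell_s^2\Lambda^2\gtrsim\mathcal L$, up to a numerical factor. A delay of this kind, which was derived in [6] above the string scale, cannot be extrapolated to low energies. A linear index requires instead a mean-square delay per encounter that stays finite at low energy, as in (13).

Our results depend on (a)–(c) and on conservation of the photon frequency. We have not treated cosmological redshift, or time-dependent foams that exchange energy with the photon, and analyticity can be modified in curved backgrounds [15]. Nor have we derived (13) from a string amplitude. That example also has an energy-independent delay $T_0\sim L\Lambda/M$, which comparisons between photons do not detect, but which comparisons with other messengers would constrain.

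Finally, we consider the observational scales. For $L=1$ Gpc and $M=10^{19}$ GeV, we have $b\simeq1.6\times10^4\ {\rm eV}^{-2}$, and (4) requires a spread of at least $1.2\times10^{-13}$ s, to the accuracy quoted. Taking $E_1=1$ eV, $\Lambda=10$ GeV and $\bar\mu\lesssim1$ in (16) gives $\bar\sigma\ge8\times10^{-14}$ s without any limiting procedure. The foam (13) keeps its spread near the minimum at all $E\ll\Lambda$, while delaying a GeV photon by about $10$ ms. Null results from timing searches for stochastic effects [8] therefore do not by themselves exclude a linear refractive index.

The minimum spread $(CL/M)^{1/2}$ has precisely the form postulated in random-walk models of space-time foam [16], where the coefficient is a free parameter. We have shown that, under the assumptions above, a linear refractive index *implies* such fluctuations and bounds their coefficient from below. Imaging and spectroscopic tests are sensitive to fluctuations of this size if they decorrelate across the aperture or in time [16,17]. Determining those correlations in a microscopic model would allow such tests to be applied to the refractive index itself.
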